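\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\renewcommand{\S}{\mathbf{S}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dist}{dist}

\title{Non-proper helicoid-like limits by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Calle and Lee that, for a metric of
positive scalar curvature on $\S^2\times\S^1$, embedded minimal cylinders can
converge to a lamination with two helicoid-like singularities on a strictly
stable $2$-sphere. The cylinders come from one scalar equation on
$\S^3\times\R$, and the proof needs only the maximum principle and textbook
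elliptic theory.
\end{abstract}

\maketitle

\section{Introduction}

In a closed $3$-manifold of positive scalar curvature, embedded minimal
surfaces of fixed genus can have unbounded area, and can converge to a
lamination with singular points. Colding and De Lellis \cite{CD} found such
limits in which catenoidal necks accumulate. Calle and Lee \cite{CL} found one
in which two non-proper leaves spiral into a strictly stable sphere. The local
model for their singularities is an example of Colding and Minicozzi \cite{CM}
in a ball of $\R^3$.

The construction in \cite{CL} is variational. It solves Plateau problems in
auxiliary manifolds by a theorem of Meeks and Yau, shrinks tubes around two
axes, and applies the boundary regularity theorem of Hardt and Simon before
reflecting. The limit is then obtained from curvature estimates for stable
surfaces and a compactness theorem for laminations. The closest later work is
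that of Hoffman and White \cite{HW1,HW2} on minimal \emph{$\theta$-graphs} in
cylinders and balls, that is, surfaces on which the angle around an axis is a
function of the other two coordinates. They also use least-area surfaces and
curvature estimates. At the axis they use Rad\'o's theorem in \cite{HW1}, and
boundary regularity theorems of White in \cite{HW2}.

We work with $\theta$-graphs as well, but use none of these tools. We prove
the theorem of Calle and Lee in the following form.

\begin{theorem}\label{main}
The manifold $M=\S^2\times\S^1$ has a metric of positive scalar curvature with
a strictly stable minimal sphere $\Gamma$, an unstable minimal sphere
$\Gamma'$, and two closed geodesics $\gamma_1,\gamma_2$ crossing $\Gamma$ at
points $p_1,p_2$, for which the following holds. The neighborhood
$\Omega=M\setminus\Gamma'$ of $\Gamma$ contains embedded minimal cylinders
$\Sigma_n$, with boundary in $\Gamma'$, such that:
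\begin{enumerate}
\item In $\Omega\setminus\Gamma$, the $\Sigma_n$ converge smoothly and with
multiplicity one to two embedded minimal surfaces $\Sigma^+$ and $\Sigma^-$ on
opposite sides of $\Gamma$. These are not proper: their closures in $\Omega$
satisfy $\overline{\Sigma^\pm}\setminus\Sigma^\pm=\Gamma$.
\item $\Sigma^\pm\setminus(\gamma_1\cup\gamma_2)$ consists of two embedded
minimal disks $\Sigma^{A\pm}$ and $\Sigma^{B\pm}$. Each is an infinite-valued
graph over $\Gamma\setminus\{p_1,p_2\}$ that spirals into $\Gamma$.
\item In $\Omega\setminus\{p_1,p_2\}$, the $\Sigma_n$ converge smoothly to a
minimal lamination with leaves $\Sigma^+$, $\Sigma^-$ and
$\Gamma\setminus\{p_1,p_2\}$.
\item Each $p_i$ is a helicoid-like singularity: the tangent planes of
$\Sigma^\pm$ along $\gamma_i$ turn infinitely often as they approach $p_i$,
the curvature of the $\Sigma_n$ blows up at $p_i$, and the lamination does not
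extend across $p_i$.
\end{enumerate}
\end{theorem}

For the product metric, the helicoids $\theta=n(\pi-z)$ are minimal
\cite{R}. In Section~\ref{sequence} we follow them by the continuity method
while the metric is deformed. The equation for a $\theta$-graph degenerates at
the axes, but its weight $\sin^2\phi$ is the volume density of $\S^3$. On
$\S^3\times\R$ it is therefore a regular elliptic equation, for which the axes
are interior points. A smooth solution gives a smooth embedded cylinder at
once, and there is no boundary regularity to prove.

In Section~\ref{limit} we let $n\to\infty$. On one side of $\Gamma$ the
solutions increase with $n$. They tend to infinity on $\Gamma$, and an explicit
barrier bounds them elsewhere. The theorem is then read off from the limit
function.

Several of the devices are borrowed. Absorbing a singular weight by adding
dimensions is classical in potential theory \cite{W}. Increasing the boundary
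values of a minimal graph to infinity is the method of Jenkins and Serrin
\cite{JS}. The proof of Lemma~\ref{gradient} is Korevaar's \cite{K}; see
\cite{DLR} for a version for Killing graphs.

\section{Preliminaries}\label{prelim}

Let $\phi\in[0,\pi]$ and $\theta$ be polar coordinates on $\S^2$, and let
$z\in\S^1=\R/2\pi\Z$. For $0\le s\le1$ put
\[
 g_s=e^{s\sigma(z)}\,(d\phi^2+\sin^2\phi\,d\theta^2+dz^2),
 \qquad \sigma(z)=-\tfrac12\cos z .
\]
We use these metrics on $M$ and on its cover $\S^2\times\R$. The metric of
Theorem~\ref{main} is $g=g_1$, and
\[
 \Gamma=\{z=0\},\qquad\Gamma'=\{z=\pi\},\qquad
 \gamma_1=\{\phi=0\},\qquad\gamma_2=\{\phi=\pi\}.
\]
All four are totally geodesic, being components of fixed sets of isometries.

Let $X$ be a vector field along which the Lie derivative of the metric is
$\psi$ times the metric. On a minimal surface with unit normal $\nu$, the
function $J=\langle X,\nu\rangle$ satisfies the standard identity
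\begin{equation}\label{jacobi}
 \Delta J+\bigl(|A|^2+\Ric(\nu,\nu)\bigr)J=-\nu(\psi).
\end{equation}
(Both sides equal minus the variation of the mean curvature $\dv\nu$ under the
flow of $X$.) For $X=\partial_\theta$ and any $g_s$, the right side is zero.
For $X=\partial_z$ and the metric $g$, we have $\psi=\sigma'$ and the right
side is $-\sigma''e^{-\sigma}J$. In both cases,
\begin{equation}\label{super}
 \Delta J\le CJ\qquad\text{wherever }J>0,
\end{equation}
with an absolute constant $C$. This inequality yields a gradient estimate.

\begin{lemma}\label{gradient}
Let $B\subset\R^2$ be the closed unit disk and let $G$ be a metric on
$B\times\R$. Assume that in the coordinates $(y,t)$ its eigenvalues lie in
$[1/\Lambda,\Lambda]$ and its first derivatives are bounded by $\Lambda$.
Suppose that the smooth graph $t=h(y)$ is minimal, that $|h-h(0)|\le\Lambda$,
and that $J=G(\partial_t,\nu)>0$ satisfies $\Delta J\le\Lambda J$. Then
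$|Dh(0)|\le C(\Lambda)$.
\end{lemma}

\begin{proof}
On the graph let $\xi=1+t-h(0)-(\Lambda+1)|y|^2$ and $\eta=e^{K\xi}-1$, with
$K>0$ to be chosen. Then $\eta>0$ over the origin and $\eta\le0$ over
$\partial B$, so $\eta/J$ has a positive interior maximum. At that point
$\Delta\eta\le(\eta/J)\Delta J\le\Lambda\eta$. By minimality, $\Delta\xi$ is
the tangential trace of the ambient Hessian of $\xi$, so
$|\Delta\xi|\le C(\Lambda)$. Hence at the maximum
\[
 K^2|\nabla\xi|^2\le C(\Lambda)K+\Lambda .
\]
Fix $K=K(\Lambda)$ so large that this forces $|\nabla\xi|^2<1/(8\Lambda)$.
Wherever $|Dh|\ge4(\Lambda+1)$, the tangent vector $V=(Dh,|Dh|^2)$ has
$d\xi(V)\ge\frac12|Dh|^2$ and $|V|_G^2\le2\Lambda|Dh|^4$, so that
$|\nabla\xi|^2\ge1/(8\Lambda)$. Thus $|Dh|<4(\Lambda+1)$ at the maximum. Since
$1/J=|dt-dh|_G$ and $\xi\le\Lambda+1$, the maximum of $\eta/J$ is bounded in
terms of $\Lambda$. Evaluating $\eta/J$ over the origin proves the lemma.
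\end{proof}

From \cite{GT} we use the maximum and comparison principles, the Harnack
inequality, linear Schauder theory, and the following interior estimates
(Theorems 8.24 and 8.32 for the first part, Theorems 13.1 and 6.2 for the
second).

\begin{theorem}\label{elliptic}
Let $u$ be smooth on the unit ball of $\R^d$. The following estimates hold on
the ball of radius $1/2$.
\begin{enumerate}
\item Suppose that $\partial_i(a^{ij}\partial_ju)=0$, where $(a^{ij})$ is
symmetric with eigenvalues in $[1/\Lambda,\Lambda]$. Then
$\|u\|_{C^\alpha}\le C\sup|u|$, where $\alpha\in(0,1)$ and $C$ depend only on
$d$ and $\Lambda$. If also $\|a^{ij}\|_{C^\beta}\le\Lambda$ for some
$\beta\in(0,1)$, then $|Du|\le C(d,\Lambda,\beta)\sup|u|$.
\item Suppose that $\dv\mathcal A(x,u,Du)+\mathcal B(x,u,Du)=0$ is an elliptic
equation with smooth coefficients, and that $|u|+|Du|\le\Lambda$. Then every
derivative of $u$ is bounded in terms of $d$, $\Lambda$, and the ellipticity
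constant and $C^k$ norms of $\mathcal A,\mathcal B$ on this range of
arguments.
\end{enumerate}
\end{theorem}

By a \emph{minimal lamination} we mean a closed union of disjoint smooth
minimal surfaces which, in suitable local bi-Lipschitz charts, is the product
of a disk with a closed subset of an interval. Surfaces converge to it
\emph{smoothly} if, near each of its points, the surfaces and the lamination
are unions of graphs over one disk, and these sets of graphs converge in the
Hausdorff distance defined by each $C^k$ norm.

\section{The sequence of minimal cylinders $\Sigma_n$}\label{sequence}

The $g_s$-area of the graph $\theta=u(\phi,z)$ is
$\iint e^{s\sigma}W\,d\phi\,dz$, where
\[
 W=\sqrt{1+\sin^2\phi\,|Du|^2},\qquad Du=(u_\phi,u_z).
\]
So the graph is minimal exactly when
\begin{equation}\label{plane}
 \partial_\phi\Bigl(\frac{e^{s\sigma}\sin^2\phi\;u_\phi}{W}\Bigr)
 +\partial_z\Bigl(\frac{e^{s\sigma}\sin^2\phi\;u_z}{W}\Bigr)=0 .
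\end{equation}
Now give $\S^3\times\R$ the product metric, and let $\phi$ also denote the
distance from a pole of $\S^3$. Call a function on $\S^3\times\R$
\emph{invariant} if it depends only on $(\phi,z)$. For invariant functions,
\eqref{plane} divided by $\sin^2\phi$ is
\begin{equation}\label{Q}
 Q_su:=\dv_{\S^3\times\R}\Bigl(e^{s\sigma}\frac{Du}{W}\Bigr)=0 .
\end{equation}
The function $\sin^2\phi$ is smooth on $\S^3$, and the derivative of $Du/W$
with respect to $Du$ is the positive definite matrix
\[
 \mathbf a=W^{-1}\mathrm{Id}-W^{-3}\sin^2\phi\;Du\otimes Du .
\]
Thus \eqref{Q} is elliptic with smooth coefficients, even at $\phi=0,\pi$. It
does not involve $u$ itself, so the comparison principle applies. By a
\emph{solution} over an open interval $I$ we mean a smooth invariant solution
of \eqref{Q} on $\S^3\times I$.

\begin{lemma}\label{surface}
If $u$ is a solution over $I$, then the graphs $\theta=u$ and $\theta=u+\pi$,
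together with the two axes, form a smooth, properly embedded, $g_s$-minimal
cylinder $S(u)\subset\S^2\times I$.
\end{lemma}

\begin{proof}
Restricting $u$ to a great circle through the poles of $\S^3$ extends it to a
smooth function of $(\phi,z)\in(\R/2\pi\Z)\times I$ that is even in $\phi$.
Then $S(u)$ is the image of the smooth proper map
\begin{equation}\label{param}
 (\phi,z)\longmapsto(\sin\phi\cos u,\ \sin\phi\sin u,\ \cos\phi,\ z).
\end{equation}
Its area element is $e^{s\sigma}W>0$, so it is an immersion. It is injective,
because the last two coordinates determine $z$ and $\pm\phi$, hence $u$, and
then the first two determine $\sin\phi$. The mean curvature vanishes off the
axes by \eqref{plane}, and on them by continuity.
\end{proof}

The next estimate serves both for existence and for the passage to the limit.

\begin{lemma}\label{compact}
If a family of solutions over $I$, with arbitrary parameters $s\in[0,1]$, is
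uniformly bounded on compact subsets of $\S^3\times I$, then so are its
derivatives of each order.
\end{lemma}

\begin{proof}
Constants will depend only on the family and on an arbitrary compact interval
$I'\subset I$. Fix $0<\delta\le\frac12$ less than $\dist(I',\partial I)$.
Given $(\phi_0,z_0)\in(0,\pi)\times I'$, put $r=\delta\sin\phi_0$ and
$y=(\phi-\phi_0,z-z_0)/r$. On $\{|y|\le1\}$ we have
\[
 r^{-2}g_s=e^{s\sigma}\bigl(|dy|^2+\lambda^2d\theta^2\bigr),\qquad
 W=\sqrt{1+\lambda^2|D_yu|^2},\qquad \lambda=\frac{\sin\phi}{r}.
\]
Here $1\le\lambda\le1+1/\delta$, and all $y$-derivatives of $\lambda$ and
$\sigma$ are bounded independently of $(\phi_0,z_0)$. The angle $\theta$ has
not been rescaled, so the graph $\theta=u$ still has bounded height. By
\eqref{super} for $X=\partial_\theta$, Lemma~\ref{gradient} applies with
$t=\theta$, and gives $|D_yu(0)|\le C$. Therefore $W$ is uniformly bounded on
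compact subsets of $\S^3\times I$.

We may now read \eqref{Q} as a linear, uniformly elliptic equation with the
scalar coefficient $e^{s\sigma}/W$. Theorem~\ref{elliptic}(1) gives local
$C^\alpha$ bounds for $u$. We claim that $W$ obeys a H\"older bound too.

On the disk $\{|y|\le1\}$ the gradient $D_yu$ is bounded, because $W$ is.
Theorem~\ref{elliptic}(2), applied to
$\dv_y(e^{s\sigma}\lambda^2D_yu/W)=0$, gives $|D_y^2u|\le C$ for
$|y|\le\frac12$. The oscillation of $u$ on the disk is at most $Cr^\alpha$, so
Taylor's formula with step $\frac12r^{\alpha/2}$ gives
$|D_yu(0)|\le Cr^{\alpha/2}$. Hence
$|D_yW(0)|\le C|D_yu(0)|\le Cr^{\alpha/2}$. In the original coordinates,
\[
 |DW|\le C(\sin\phi)^{\alpha/2-1}\qquad\text{on }(0,\pi)\times I'.
\]
Two points of $[0,\pi]\times I'$ at distance $\ell\le1$ can be joined by three
segments of length at most $\ell$, two in the $\phi$-direction and one inside
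$\{\ell\le\phi\le\pi-\ell\}$. Integrating along them shows that $W$ changes by
at most $C\ell^{\alpha/2}$, which proves the claim.

Now Theorem~\ref{elliptic}(1) bounds $Du$ locally on $\S^3\times I$, and
Theorem~\ref{elliptic}(2) bounds the higher derivatives.
\end{proof}

If we divide \eqref{Q} by $e^{s\sigma}$ and differentiate in $z$, we find that
$q=u_z$ solves the linear equation
\[
 \dv(\mathbf a\,Dq)+s\sigma'\langle\mathbf a\,Dq,\partial_z\rangle
 +s\sigma''W^{-1}q=0 .
\]
At a maximum with value zero, the strong maximum principle needs no sign
condition on the last coefficient. Consequently
\begin{equation}\label{strict}
 \text{a nonconstant solution with }u_z\le0\text{ has }u_z<0
 \text{ everywhere.}
\end{equation}

\begin{proposition}\label{exist}
For every integer $n\ge1$ and every $s\in[0,1]$ there is a solution
$u=n(\pi-z)+w$ over $\R$ such that $u_z<0$ and $w$ is odd and $2\pi$-periodic
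in $z$. Any such solution has $|w|\le n\pi$.
\end{proposition}

\begin{proof}
An odd $2\pi$-periodic function vanishes on $\pi\Z$. So $u$ and $n(\pi-z)$
both decrease in $z$ and agree on $\pi\Z$, which gives $|w|\le n\pi$.

Fix $n$, and let $E$ be the set of $s\in[0,1]$ for which such a solution
exists. Taking $w=0$ shows that $0\in E$. The bound on $w$,
Lemma~\ref{compact} and \eqref{strict} show that $E$ is closed.

To see that $E$ is open, let $X^k$ be the space of invariant functions of
class $C^{k,1/2}$ on the closed manifold $\S^3\times\S^1$ that are odd in $z$.
The map $(s,w)\mapsto Q_s(n(\pi-z)+w)$ is smooth from $\R\times X^2$ to $X^0$,
and its derivative in $w$ is $v\mapsto\dv(e^{s\sigma}\mathbf a\,Dv)$. At a
solution, this operator is elliptic and self-adjoint, with the constants as
kernel. It is therefore an isomorphism from $C^{2,1/2}$ to $C^{0,1/2}$ on
functions of mean zero. It commutes with $z\mapsto-z$ and with the rotations
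of $\S^3$ that fix the poles, so it restricts to an isomorphism $X^2\to X^0$.
The implicit function theorem gives solutions for all nearby $s$. They are
smooth by Schauder theory, and $u_z<0$ persists by periodicity. Thus
$E=[0,1]$.
\end{proof}

From now on $s=1$ and $Q=Q_1$, and $u_n$ is the solution given by
Proposition~\ref{exist}. It satisfies
\begin{equation}\label{sym}
\begin{gathered}
 u_n(\phi,0)=n\pi,\qquad u_n(\phi,\pi)=0,\\
 u_n(\phi,2\pi-z)=-u_n(\phi,z),\qquad u_n(\phi,z+2\pi)=u_n(\phi,z)-2\pi n .
\end{gathered}
\end{equation}
By the last identity, $S(u_n)$ descends to an embedded minimal torus
$T_n\subset M$, which meets $\Gamma'$ in a great circle. Cutting along this
circle gives the cylinder $\Sigma_n=T_n\cap\Omega$. It is smooth up to its
boundary, which lies in $\Gamma'$.

\section{The limit of the cylinders $\Sigma_n$}\label{limit}

We first show that only a bounded amount of turning takes place away from
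$\Gamma$. On the axes, the equation for a function of $z$ alone is linear, so
no such function is a barrier that blows up. We use instead a barrier that
blows up on a surface with a conical point on each axis.

\begin{lemma}\label{barrier}
There is a constant $C$, independent of $n$, such that $0\le u_n\le Cz^{-3}$
for $0<z\le\pi$.
\end{lemma}

\begin{proof}
Let $f$ be an invariant function with $Df\ne0$, and let $W$ be formed from
$f$. Let the subscripts $1,2$ denote components of the Hessian in an
orthonormal basis of the flat $(\phi,z)$-plane whose first vector is parallel
to $Df$. Off the axes, the Laplacian of $\S^3\times\R$ is
$f_{11}+f_{22}+2\cot\phi\,f_\phi$, and
$W\langle DW,Df\rangle=(W^2-1)(f_{11}+\cot\phi\,f_\phi)$. Hence
\begin{equation}\label{expand}
 Pf:=e^{-\sigma}W^3Qf=f_{11}+\cot\phi\,f_\phi
 +W^2\bigl(f_{22}+\cot\phi\,f_\phi+\sigma'f_z\bigr).
\end{equation}

The function $m(z)=\max_\phi u_n(\phi,z)$ is decreasing, and $u_n\ge0$ for
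$z\le\pi$. So it suffices to prove $m(2a)\le Ca^{-3}$ for $0<a\le\frac12$.
Since $\sigma'\ge0$ on $[0,\pi]$, formula \eqref{expand} shows that
$m(2a)(\pi-z)/(\pi-2a)$ is a supersolution over $[2a,\pi]$. Comparing it with
$u_n$ gives
\begin{equation}\label{drop}
 m(3a)\le(1-a/\pi)\,m(2a).
\end{equation}

Next we bound $m(2a)-m(3a)$. Put $\kappa=a/50$ and
\[
 R=\sqrt{\sin^2\phi+\kappa^4(z-a)^2},\qquad
 \zeta=z-a+\kappa R,\qquad f=-\kappa^{-2}\log\zeta .
\]
We work on $U=\{a/2\le z\le3a,\ \zeta>0\}\subset\S^3\times\R$. There
$0<R\le2$, so $f$ is smooth, and
$\sigma'=\frac12\sin z\ge a/(2\pi)\ge6\kappa$. We claim that $Qf<0$ on $U$.

The function $R$ is the length of the $1$-Lipschitz map
$Y=(\sin\phi,\kappa^2(z-a))$. Thus, for each unit vector $e$ of the plane,
\[
 |DR|\le1,\qquad R_{ee}\ge\frac{\langle Y,Y_{ee}\rangle}{R}\ge-1,\qquad
 \cot\phi\,R_\phi=\frac{\cos^2\phi}{R}\ge\max\Bigl\{0,\frac1R-1\Bigr\}.
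\]
In particular $\frac12\le\zeta_z\le|D\zeta|\le2$. As $D\zeta$ is parallel to
$Df$, formula \eqref{expand} gives
\begin{align*}
 -\kappa^2\zeta\,Pf
 &=\zeta_{11}-\frac{|D\zeta|^2}{\zeta}+\cot\phi\,\zeta_\phi
   +W^2\bigl(\zeta_{22}+\cot\phi\,\zeta_\phi+\sigma'\zeta_z\bigr)\\
 &\ge-\kappa-\frac4\zeta
   +W^2\Bigl(-\kappa+\frac\kappa R-\kappa+3\kappa\Bigr)
 \ \ge\ \frac{\kappa W^2}{R}-\frac4\zeta .
\end{align*}
Moreover $W\ge\sin\phi\,|Df|\ge\sin\phi/(2\kappa^2\zeta)$, so
\[
 R\le\sin\phi+\kappa^2|z-a|\le2\kappa^2\zeta W+\kappa^2(\zeta+\kappa R),
\]
and therefore $R\le4\kappa^2\zeta W^2$. Since $\kappa\le1/100$, we conclude
that $-\kappa^2\zeta\,Pf\ge21/\zeta$. By continuity this also holds on the
axes, and the claim follows.

We have $\zeta<0$ on $\{z=a/2\}$, and $f\to+\infty$ as $\zeta\to0$. So $u_n-f$
attains a maximum on $U$. At an interior maximum we would have
$0=Qu_n\le Qf<0$, so the maximum lies on $\{z=3a\}$. Because $\zeta\le3a$ on
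$\{z=3a\}$ and $\zeta\ge a$ on $\{z=2a\}$, it follows that
\[
 m(2a)\le m(3a)+\kappa^{-2}\log3 .
\]
Together with \eqref{drop}, this gives
$m(2a)\le\pi a^{-1}\kappa^{-2}\log3=Ca^{-3}$.
\end{proof}

\begin{proposition}\label{uinf}
The $u_n$ converge smoothly on compact subsets of $\S^3\times(0,2\pi)$ to a
solution $u_\infty$ with $\partial_zu_\infty<0$. Moreover
$u_\infty\to+\infty$ as $z\to0$ and $u_\infty\to-\infty$ as $z\to2\pi$,
uniformly in $\phi$.
\end{proposition}

\begin{proof}
By \eqref{sym} and the comparison principle, $u_n\le u_{n+1}$ over $[0,\pi]$.
By Lemma~\ref{barrier} and oddness about $z=\pi$, the sequence is locally
bounded and converges pointwise over $(0,2\pi)$. Lemma~\ref{compact} makes the
convergence smooth. Over $(0,\pi]$ we have $u_\infty\ge u_n$ for every $n$,
and $u_n\to n\pi$ uniformly as $z\to0$. This gives the limit at $0$, and
oddness gives the limit at $2\pi$. Finally, $\partial_zu_\infty<0$ by
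\eqref{strict}.
\end{proof}

Identify $M\setminus\Gamma$ with $\S^2\times(0,2\pi)$, and let
$T_\infty=S(u_\infty)$. By Lemma~\ref{surface}, this is a properly embedded
minimal surface in $M\setminus\Gamma$. By \eqref{param}, the $T_n$ converge to
it there smoothly and with multiplicity one. It remains to describe the
convergence near $\Gamma$.

For fixed $\phi$, the map $z\mapsto u_n(\phi,z)$ is a decreasing
diffeomorphism onto $\R$, defined on $\R$ if $n<\infty$ and on $(0,2\pi)$ if
$n=\infty$. Let $z=h_n(\phi,\theta)$ be its inverse. Then $h_n\to h_\infty$
smoothly on compact subsets of $(0,\pi)\times\R$.

\begin{theorem}\label{lamination}
In $M\setminus\{p_1,p_2\}$, the set $T_\infty\cup\Gamma$ is a minimal
lamination, and the tori $T_n$ converge to it smoothly.
\end{theorem}

\begin{proof}
Take a small closed coordinate disk in $\S^2$ that avoids the poles, with a
branch of $\theta$ on it. We will shrink it finitely many times. Over this
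disk, $T_n$ is the disjoint union of the minimal graphs
\[
 z=h_{n,k}:=h_n(\phi,\theta+k\pi)\pmod{2\pi},\qquad k\in\Z,\quad -n<k\le n,
\]
where all $k\in\Z$ occur if $n=\infty$. The bound $|w|\le n\pi$ of
Proposition~\ref{exist} shows that the $h_{n,k}$ are uniformly bounded. By
\eqref{super} for $X=\partial_z$, Lemma~\ref{gradient} applies to them with
$t=z$. Together with Theorem~\ref{elliptic}(2), it bounds all their
derivatives, uniformly in $n$ and $k$.

Suppose that a point of the $k$th graph has height $z\in(0,2\pi)$ modulo
$2\pi$, with $n<\infty$. By \eqref{sym}, $k\pi\equiv u_n(\phi,z)-\theta$
modulo $2\pi n$. Since $|k|\le n$, Lemma~\ref{barrier} gives
\[
 |k|\pi\le|u_n(\phi,z)-\theta|\le C\dist(z,2\pi\Z)^{-3}+|\theta| .
\]
The same holds for $n=\infty$. So the graphs tend to $\Gamma$ as
$|k|\to\infty$, uniformly in $n$, and by the derivative bounds they do so
smoothly. On the other hand, $h_{n,k}\to h_{\infty,k}$ smoothly for each fixed
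$k$. These two facts give the asserted convergence.

For a chart, send each graph of $T_\infty\cup\Gamma$ to the horizontal disk at
its height over the center, and interpolate linearly in $z$ between
consecutive graphs. The difference of two consecutive graphs is a positive
solution of a linear elliptic equation with uniformly controlled coefficients.
By the Harnack inequality it is comparable to its value at the center. Since
the graphs also have bounded slope, the chart is bi-Lipschitz.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\Sigma^+$ and $\Sigma^-$ be the parts of $T_\infty$ in $\{0<z<\pi\}$ and
$\{\pi<z<2\pi\}$, the two components of $\Omega\setminus\Gamma$. The
convergence in (1) and (3) has been proved above.

Since $u_\infty=0$ on $\{z=\pi\}$, the complement of the axes in $\Sigma^\pm$
consists of the embedded disk
\[
 \Sigma^{A\pm}=\{z=h_\infty(\phi,\theta):\ 0<\phi<\pi,\ \pm\theta>0\}
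\]
and its image $\Sigma^{B\pm}$ under $\theta\mapsto\theta+\pi$. As
$\theta\to\pm\infty$, these multivalued graphs tend monotonically to $\Gamma$.
This proves (2), and shows that the closure of $\Sigma^\pm$ contains all of
$\Gamma$. As $\Sigma^\pm$ is closed in $\Omega\setminus\Gamma$, we get
$\overline{\Sigma^\pm}\setminus\Sigma^\pm=\Gamma$, which completes (1).

By \eqref{param}, the tangent plane of $S(u)$ at a point of an axis is spanned
by the axis and the horizontal direction with angle $u$. So by
Proposition~\ref{uinf}, the tangent planes of $\Sigma^\pm$ turn infinitely
often as they approach $p_i$. For fixed small $\epsilon>0$, the tangent plane
of $\Sigma_n$ turns through at least $n\pi-C\epsilon^{-3}$ along
$\gamma_i\cap\{0\le z\le\epsilon\}$, so the curvature blows up at $p_i$.
Suppose that the lamination extended across $p_i$. It has empty interior, so
in a chart each of its connected subsets would lie in a single disk. The disk
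through $p_i$ would then contain both a neighborhood of $p_i$ in $\Gamma$ and
a segment of $\gamma_i$, which is impossible. This proves (4).

Finally we check the properties of the metric. On $\Gamma$ and $\Gamma'$,
identity \eqref{jacobi} with $X=\partial_z$ has $J$ constant, so
$|A|^2+\Ric(\nu,\nu)=-\sigma''e^{-\sigma}$. This is negative on $\Gamma$ and
positive on $\Gamma'$. Hence $\Gamma$ is strictly stable and $\Gamma'$ is
unstable. The formula for a conformal change of metric gives
\[
 \mathrm{Scal}_g=e^{-\sigma}\bigl(2-2\sigma''-\tfrac12(\sigma')^2\bigr)
 =e^{-\sigma}\bigl(2-\cos z-\tfrac18\sin^2z\bigr)>0 . \qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{CL} {\bf M. Calle} and {\bf D. Lee}, Non-proper helicoid-like limits
of closed minimal surfaces in $3$-manifolds. arXiv:0803.0629 (2008).

\bibitem{CD} {\bf T. H. Colding} and {\bf C. De Lellis}, Singular limit
laminations, Morse index, and positive scalar curvature. Topology {\bf 44}
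(2005), 25--45.

\bibitem{CM} {\bf T. H. Colding} and {\bf W. P. Minicozzi}, Embedded minimal
disks: proper versus nonproper---global versus local. Trans. Amer. Math. Soc.
{\bf 356} (2004), 283--289.

\bibitem{DLR} {\bf M. Dajczer}, {\bf J. H. de Lira}, and {\bf J. Ripoll}, An
interior gradient estimate for the mean curvature equation of Killing graphs
and applications. arXiv:1206.2900 (2012).

\bibitem{GT} {\bf D. Gilbarg} and {\bf N. Trudinger}, {\it Elliptic Partial
Differential Equations of Second Order}, 2nd ed. Springer-Verlag, 1983.

\bibitem{HW1} {\bf D. Hoffman} and {\bf B. White}, Sequences of embedded
minimal disks whose curvatures blow up on a prescribed subset of a line.
arXiv:0905.0851 (2009).

\bibitem{HW2} {\bf D. Hoffman} and {\bf B. White}, Limiting behavior of
sequences of properly embedded minimal disks. arXiv:1706.06186 (2017).

\bibitem{JS} {\bf H. Jenkins} and {\bf J. Serrin}, Variational problems of
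minimal surface type II. Boundary value problems for the minimal surface
equation. Arch. Rational Mech. Anal. {\bf 21} (1966), 321--342.

\bibitem{K} {\bf N. Korevaar}, An easy proof of the interior gradient bound
for solutions to the prescribed mean curvature equation. Proc. Sympos. Pure
Math. {\bf 45}, Part 2, Amer. Math. Soc., 1986, 81--89.

\bibitem{R} {\bf H. Rosenberg}, Minimal surfaces in $M^2\times\R$. Illinois J.
Math. {\bf 46} (2002), 1177--1195.

\bibitem{W} {\bf A. Weinstein}, Generalized axially symmetric potential
theory. Bull. Amer. Math. Soc. {\bf 59} (1953), 20--38.

\end{thebibliography}
\end{document}
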